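\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\kk{{\mathbf k}}
\def\one{{\mathbf 1}}
\def\lk{\operatorname{lk}}

\begin{document}

\title[Flag $f$-vectors of Cohen-Macaulay posets]
{On the Flag $f$-Vectors of Cohen-Macaulay Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of characterizing the flag $f$-vectors of Cohen-Macaulay
posets is given a negative solution. First, any graded poset can be
forced to occur as an interval by prescribing a flag $f$-vector.
Hence shellable, homotopy Cohen-Macaulay and Cohen-Macaulay posets
have different sets of flag $f$-vectors. Second, in every
sufficiently large fixed rank the set for homotopy Cohen-Macaulay
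posets is undecidable, and the sets for Cohen-Macaulay posets over
fields of different characteristics are different. Third, for all
these classes recognition is NP-hard in every rank from five on.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The {\em flag $f$-vector} of a graded poset counts its chains
according to the levels that they visit. Stanley \cite{st} found
strong restrictions on this vector for Cohen-Macaulay posets, by
viewing their order complexes as {\em completely balanced} complexes.
For that larger class of complexes the possible vectors were then
characterized by Bj\"orner, Frankl and Stanley \cite{bfs}. Their
answer does not depend on the field, it is the same for shellable
complexes, and it can be checked by a finite search. The corresponding
problem for posets has remained open.

We prove here that the theorem of \cite{bfs} has no counterpart for
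posets. The answer depends on the field. It changes if
Cohen-Macaulayness is replaced by Quillen's homotopy version \cite{q},
and changes again for shellability. For the homotopy version no
algorithm decides whether a given vector occurs, even if the rank is
fixed, so there can be no effective characterization of any kind.

The linear inequalities for flag $f$-vectors of arbitrary graded
posets were determined by Billera and Hetyei \cite{bh}. Murai and Nevo
\cite{mn} characterized the flag $f$-vectors of Gorenstein* order
complexes of dimension $3$, and Nevo \cite{ne} proposed to measure
problems of this kind by the complexity of deciding membership in a
fixed rank. The closest results that we know of are in two recent
preprints. In \cite{p1} membership for balanced polytopes is shown to
be at least as hard as a problem about divisors of integers. The
undecidability theorem of \cite{p2} concerns the existence of a
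polytope whose flag vector satisfies a given affine system; for a
single given vector that question is decidable. For background on
Cohen-Macaulay posets see \cite{bgs,bj2}.

\smallskip

All posets are finite. A poset $P$ is {\em graded of rank $r$} if
every maximal chain has $r$ elements. We do not require least or
greatest elements, and we write $\hat P$ for $P$ with new ones,
$\hat0$ and $\hat1$, adjoined. The $j$-th element of a maximal chain
has {\em level} $j$. For $S\subseteq\{1,\dots,r\}$, let $P_S$ be the
subposet of elements with level in $S$. An {\em $S$-chain} is a chain
whose set of levels is $S$.

\begin{ddef}
Let $P$ be a graded poset and let $\kk$ be a field or $\Z$.
\begin{itemize}
\item[(i)] The {\em flag $f$-vector} of $P$ is $f(P)=(f_S)_S$, where
$f_S$ is the number of $S$-chains.
\item[(ii)] A pure simplicial complex is {\em Cohen-Macaulay} (CM)
over $\kk$ if the link $L$ of each face, the empty face included,
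satisfies $\tilde H_i(L;\kk)=0$ for $i<\dim L$. It is {\em homotopy
Cohen-Macaulay} (HCM) if each such $L$ is $(\dim L-1)$-connected.
\item[(iii)] The poset $P$ is CM, HCM or shellable if its complex of
chains has that property.
\end{itemize}
\end{ddef}

Most of our arguments treat these properties together. The word
{\em good} stands for any fixed one of ``CM over $\kk$'', ``HCM'' and
``pure and shellable''. Shellable implies HCM, and HCM implies CM over
every $\kk$.

\smallskip

The plan is this. Section~\ref{hubs} gives two ways of building good
posets.

In Section~\ref{marked} we prove the marking theorem, on which the
main results rest. At the cost of two new levels for each element,
chosen elements of a poset can be located from the flag $f$-vector
alone. As a consequence, every graded poset $Q$ gives rise to a vector
that belongs to a good poset if and only if $Q$ is good.

Section~\ref{fixed} shows that a bounded number of marks suffices to
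force an infinite family of fundamental groups. This yields
undecidability, and dependence on the characteristic, in a fixed rank.

Section~\ref{five} deals with small rank. We show that in each rank
$r\ge5$ recognition is NP-hard for every class between the shellable
posets and the graded posets. We leave open the ranks $3$ and $4$, and
we prove nothing about ordinary $f$-vectors or about lattices.

Two lemmas that do not concern posets, one on groups and one on
integers, are proved in the appendices.

\section{Hubs and insertions}\label{hubs}

We first record the known facts that will be used. For rank-selection
see \cite{ba} in the CM case, \cite{bj1} in the shellable case, and
\cite[Theorem 11.13]{bj2} or \cite[Section 4]{bww} in the HCM case.

\begin{prop}\label{known}
Links in a good complex are good, and so is the cone over a good
complex. If $P$ is a good poset, then every open interval of $\hat P$
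and every rank-selected subposet $P_S$ is good.
\end{prop}

The following gluing lemma is also standard.

\begin{lem}\label{glue}
Let $v$ be a vertex of a complex $\Delta$. If the deletion
$\Delta\setminus v$ is good of dimension $d$, and $\lk_\Delta v$ is
good of dimension $d-1$, then $\Delta$ is good.
\end{lem}

\begin{proof}
A shelling of $\Delta\setminus v$, followed by the cone over a
shelling of $\lk_\Delta v$, is a shelling of $\Delta$.

For the other two properties, let $F$ be a face. If $v\in F$ or
$F\cup\{v\}\notin\Delta$, then $\lk_\Delta F$ is a link in one of the
two given complexes. Otherwise put $e=d-|F|$. Then $\lk_\Delta F$
arises from the $(e-1)$-connected complex $\lk_{\Delta\setminus v}F$
by attaching a cone along the $(e-2)$-connected subcomplex
$\lk_\Delta(F\cup\{v\})$. Hence it is $(e-1)$-connected. For CMness
replace connectivity by acyclicity.
\end{proof}

Let $P$ be graded and let $u<v$ be elements of $\hat P$ whose levels
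differ by two. To {\em insert} $z$ between $u$ and $v$ means to add a
new element whose only lower cover is $u$ and whose only upper cover
is $v$. The result is graded, and the order among the old elements
does not change.

\begin{cor}\label{insert}
Inserting an element into a good poset gives a good poset.
\end{cor}

\begin{proof}
Choose $w\in P$ with $u<w<v$. The link of $z$ is obtained from the
link in $P$ of the chain $\{u,w,v\}\cap P$ by coning with the elements
of $\{u,v\}\cap P$. Now use Proposition~\ref{known} and
Lemma~\ref{glue}.
\end{proof}

A {\em hub} of a graded poset is an element that is comparable with
all elements of all other levels.

\begin{lem}\label{hub}
Let $P$ be graded of rank $r$, and let $H$ be a set of levels each of
which contains a hub. For a chain $F\subseteq P_H$, possibly empty,
let $P(F)$ consist of the elements outside $P_H$ that are comparable
with every element of $F$. If every $P(F)$ is good of rank $r-|H|$,
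then $P$ is good.
\end{lem}

\begin{proof}
Choose one hub in each level of $H$. Let $W\subseteq P_H$ meet exactly
$k$ levels and contain the chosen hub of each of them. Let
$F\subseteq P_H$ be a chain that avoids these levels and whose
elements are comparable with all of $W$. We show by induction on $|W|$
that $W\cup P(F)$ is good of rank $k+r-|H|$. The lemma is the case
$W=P_H$, $F=\emptyset$.

If $W$ consists of chosen hubs, we have an iterated cone over $P(F)$.
Otherwise let $v\in W$ be some other element. The deletion of $v$
corresponds to the pair $(W\setminus\{v\},F)$. Its link corresponds to
$(W_v,F\cup\{v\})$, where $W_v$ is the set of elements of
$W\setminus\{v\}$ comparable with $v$. Since $W_v$ contains the chosen
hubs of the other $k-1$ levels, Lemma~\ref{glue} applies.
\end{proof}

\section{Marked elements}\label{marked}

Let $P$ be graded and let $S$ be a set of levels with minimum $i$ and
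maximum $j$. Let $M_S$ be the matrix, with rows indexed by level $i$
and columns by level $j$, that counts the $S$-chains with given ends.
Writing $\one$ for a column of ones, put
$$Z_j=\one\one^T-M_{\{j,j+1\}}.$$
Thus $Z_j$ is the $0/1$-matrix of {\em incomparable} pairs between
levels $j$ and $j+1$.

\begin{lem}\label{poly}
For $a\le i=\min S$ and $b\ge j=\max S$, the number
$$\one^TZ_a\cdots Z_{i-1}\,M_S\,Z_j\cdots Z_{b-1}\one$$
depends only on $f(P)$. (Empty products are identity matrices.)
\end{lem}

\begin{proof}
Substitute the definition of each $Z_k$ and expand. The factors
$\one\one^T$ cut every term into a product of scalars. These scalars
are entries of $f(P)$, since $M_UM_V=M_{U\cup V}$ when
$\max U=\min V$, and $\one^TM_U\one=f_U$.
\end{proof}

We will arrange these numbers in a matrix and use its rank to bound
the ranks of the $Z_j$ from below, as one does with Hankel matrices of
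noncommutative series \cite{fl}. If such a bound equals the number of
ones in $Z_j$, then $Z_j$ is a {\em partial permutation matrix}, that
is, it has at most one $1$ in each row and column.

\begin{thm}\label{mark}
Let $R$ be a graded poset of rank $\ell$, and let $X$ be a set of
$m\ge1$ elements of $R$. One can construct a graded poset $P=P(R,X)$
of rank $\ell+2m+2$ with the following properties.
\begin{enumerate}
\item If $R$ is good, then $P$ is good.
\item For every graded poset $P'$ with $f(P')=f(P)$ there is an
injection $x\mapsto x'$ from $X$ to $P'$, raising levels by $m+1$,
such that $x<y$ if and only if $x'<y'$. In that case the open interval
$(x',y')$ of $P'$ has the same flag $f$-vector as the open interval
$(x,y)$ of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step 1.} {\em We give each marked element private chains to the
bottom and to the top.}

Add a least and a greatest element to $R$. Regard them as ordinary
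elements of a poset $R_0$ of rank $\ell+2$. Let $x\in X$ have level
$j\ge2$ in $R_0$, and choose a chain $c_1<\dots<c_j=x$ in $R_0$. Put
$y_0=\hat0$, which lies below level $1$, and put $z_j=x$. For
$i=1,\dots,j-1$ in turn, insert $y_i$ between $y_{i-1}$ and $c_{i+1}$.
Then for $i=j-1,\dots,1$ in turn, insert $z_i$ between $y_{i-1}$ and
$z_{i+1}$. No new element lies above an element of $R_0$, and $z_i$
has the single upper cover $z_{i+1}$. Put $x^-=z_1$.

Do this for every $x\in X$. Then carry out the dual construction for
every $x\in X$, again with chains of $R_0$, to get maximal elements
$x^+$. Call the resulting poset $R_1$. By Corollary~\ref{insert} it is
good if $R$ is, and intervals between elements of $R$ are unchanged.

The elements above $x^-$ are those of its private chain and those that
are $\ge x$. The dual statement holds for $x^+$. Therefore
\begin{equation}\label{zeta}
x^-<y^+\iff x\le y\qquad(x,y\in X).
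\end{equation}
In particular the $x^-$ are distinct, and so are the $x^+$. Write
$X=\{x_1,\dots,x_m\}$.

\smallskip
{\bf Step 2.} {\em We construct $P$ and prove \textup{(1)}.}

Let $r=\ell+2m+2$, and place $R_1$ on the levels $m+1,\dots,r-m$. Add
to level $m+1$ one element that is covered by all of level $m+2$. For
$1\le j\le m$, let level $j$ consist of elements
$p_{j,0},\dots,p_{j,j}$, and put $p_{m+1,i}=x_i^-$. Every element of
level $j\le m$ is covered by every element of level $j+1$, except that
$$p_{j,i}\not<p_{j+1,i}\qquad(1\le i\le j).$$
Make the dual construction at the top, using the elements $x_i^+$.
This defines $P$.

Each level in $H=\{1,\dots,m+1\}\cup\{r-m,\dots,r\}$ has a hub. Let
$F\subseteq P_H$ be a chain. Let $u$ be the element of $F\cap R_1$ on
level $m+1$, or $\hat0$ if there is none, and define $v$ dually. All
other elements of $F$ are comparable with everything outside $P_H$. So
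$P(F)$ is a rank-selected subposet, of rank $\ell$, of the interval
$(u,v)$ of $\hat R_1$. Now (1) follows from Proposition~\ref{known}
and Lemma~\ref{hub}.

\smallskip
{\bf Step 3.} {\em We locate the elements $x^-$ and $x^+$ in $P'$.}

For $1\le a,b\le m$ put
$$\alpha_a=\one^TZ_a\cdots Z_m,\qquad
\beta_b=Z_{r-m}\cdots Z_{r-b}\one,\qquad D=M_{\{m+1,r-m\}}.$$
In $P$, the vectors $\alpha_a$ and $\beta_b$ are the indicators of
$\{x_1^-,\dots,x_a^-\}$ and $\{x_1^+,\dots,x_b^+\}$. By (\ref{zeta}),
the $m\times m$ matrix $(\alpha_aD\beta_b)$ is the zeta matrix of the
poset $X$, multiplied on both sides by unitriangular matrices. Hence
it is nonsingular.

Let primes denote the corresponding objects for $P'$. By
Lemma~\ref{poly} we have $\alpha'_aD'\beta'_b=\alpha_aD\beta_b$, so
$\alpha'_1,\dots,\alpha'_m$ are linearly independent. The first $j$ of
them lie in the row space of $Z'_j\cdots Z'_m$. Thus this product has
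rank at least $j$, and so does $Z'_j$. But $Z'_j$ has exactly $j$
ones, because $Z_j$ does. Hence $Z'_1,\dots,Z'_m$ are partial
permutation matrices.

It follows that $Z'_j\cdots Z'_m$ is a partial permutation matrix with
exactly $j$ ones, so that $\alpha'_j$ is the indicator of a set of $j$
elements. These sets are nested, since $\one^TZ'_j\le\one^T$
entrywise. Therefore $\alpha'_j-\alpha'_{j-1}$, where $\alpha'_0=0$,
is the indicator of a single element. Call it $s(x_j)$. Dually,
$\beta'_j-\beta'_{j-1}$ is the indicator of a single element $t(x_j)$.

Taking differences in Lemma~\ref{poly} now gives the following, for
all $x,y\in X$ and all sets $S$ of levels strictly between $m+1$ and
$r-m$.
\begin{itemize}
\item[(a)] There are as many $S$-chains above $s(x)$ as above $x^-$,
and as many below $t(y)$ as below $y^+$.
\item[(b)] We have $s(x)<t(y)$ if and only if $x^-<y^+$, and there are
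equally many $S$-chains between these two pairs.
\end{itemize}

\smallskip
{\bf Step 4.} {\em We prove \textup{(2)}.}

Let $x\in X$ have level $j$ in $P$. By (a), exactly one element of
level $j$ in $P'$ lies above $s(x)$, and exactly one lies below
$t(x)$. Since $s(x)<t(x)$ and $P'$ is graded, these two elements
coincide. Call this element $x'$.

Suppose that the level of $x$ is at most that of $y$. Any maximal
chain through $s(x)$ and $t(y)$ passes through $x'$ and $y'$. So
$x'\le y'$ if and only if $s(x)<t(y)$, and by (b) and (\ref{zeta})
this holds if and only if $x\le y$. Thus $x\mapsto x'$ is an order
embedding.

Finally let $x<y$, and let $S$ lie strictly between their levels. The
$S$-chains between $s(x)$ and $t(y)$ are exactly the $S$-chains of
$(x',y')$, and the same holds in $P$. So (b) gives the equality of
flag $f$-vectors.
\end{proof}

\begin{cor}\label{univ}
From any graded poset $Q$ one can compute a vector $\varphi(Q)$ such
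that every graded poset with flag $f$-vector $\varphi(Q)$ has an open
interval isomorphic to $Q$. Moreover, $\varphi(Q)$ is the flag
$f$-vector of a good poset if and only if $Q$ is good.
\end{cor}

\begin{proof}
Let $R$ be $Q$ with a least element $u$ and a greatest element $v$
added, and put $\varphi(Q)=f(P(R,R))$. In any $P'$ with this vector,
the interval $(u',v')$ contains an induced copy of $Q$ and has $|Q|$
elements. So it is isomorphic to $Q$. The last assertion follows from
Theorem~\ref{mark}(1) and Proposition~\ref{known}.
\end{proof}

\begin{cor}\label{sep}
Some poset that is CM over $\Z$ shares its flag $f$-vector with no HCM
poset. Some HCM poset shares its flag $f$-vector with no shellable
poset.
\end{cor}

\begin{proof}
Apply Corollary~\ref{univ} to the face posets of a triangulated
Poincar\'e homology sphere and of a triangulated dunce hat. The first
is CM over $\Z$ and not simply connected. The second is HCM. It is not
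shellable, because a contractible shellable $2$-complex has an edge
that lies in only one triangle.
\end{proof}

\section{Posets of fixed rank}\label{fixed}

The rank in Corollary~\ref{univ} grows with $|Q|$. To keep it bounded
we use posets in which the unmarked elements lie on one long cycle.
Counting will force these elements to form disjoint cycles, and
Cohen-Macaulayness will force there to be only one.

Throughout this section $G$ is a fixed finitely presented group and
$a,u\in G$. For $n\ge1$ let $G_n$ be the quotient of $G$ by the normal
closure of $a^nu$.

Fix a finite presentation of $G$. Let $\Sigma\subseteq G$ consist of
$1$, $a$, $u$, the generators, the values of all initial segments of
the relators, and the inverses of these elements. Then $G$ is
presented by the symbols in $\Sigma$, with the symbol $1$ and all
triples $xyz$ of product $1$ in $G$ as relators.

Let $\Gamma$ be the graph on the vertex set $\Z/3$ with an edge
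$(x,i)$ from $i$ to $i+1$ for all $x\in\Sigma$ and $i\in\Z/3$. Write
$[x,y,z]$ for the closed walk $(x,0)(y,1)(z,2)$. The {\em short} walks
are the $[x,y,z]$ with $xyz=1$ in $G$. The {\em long} walk is
$[a,1,1]^n[u,1,1]$. Every edge of $\Gamma$ lies on a short walk.

Let $Y$ be a disjoint union of directed cycles, one for each of these
walks and of the same length, mapped to $\Gamma$ along the walks. Let
$V_i$ be the set of vertices of $Y$ over $i$, and let $E_i$ be the set
of edges from $V_i$ to $V_{i+1}$. These six sets have a common size
$N$. The edge of the long cycle at which the factor $[u,1,1]$ begins
is called {\em special}.

Define a poset $Q_n$ of rank $3$ as follows. The first level consists
of the vertices of $Y$. The second consists of the edges of $Y$, each
covering its two ends, and of three elements $s_i$, where $s_i$ covers
$V_i$. The third level has
\begin{itemize}
\item for each edge $\gamma=(x,i)$ of $\Gamma$, an element $c_\gamma$
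covering $s_i$, $s_{i+1}$ and the edges of $Y$ over $\gamma$;
\item for each cycle $w$ of $Y$, an element $d_w$ covering the edges
of $w$.
\end{itemize}

\begin{lem}\label{Qn}
The poset $Q_n$ is HCM if and only if $G_n$ is trivial. It is CM over
$\kk$ if and only if $G_n^{\rm ab}\otimes\kk=0$.
\end{lem}

\begin{proof}
The link of a minimal element is a hexagon, and the link of a middle
element is a join of two nonempty sets. The link of $d_w$ is a cycle.
The link of $c_\gamma$ is connected because some edge of $Y$ lies over
$\gamma$. So it suffices to show that $Q_n$ is connected with
fundamental group $G_n$.

Remove the elements $d_w$, and map the rest to the face poset of
$\Gamma$. Send $s_i$ and $V_i$ to $i$, and send $c_\gamma$ and the
edges over $\gamma$ to $\gamma$. The preimage of each principal order
ideal has a greatest element. By Quillen's fiber lemma
\cite[Proposition 1.6]{q}, the map is a homotopy equivalence. Hence
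$Q_n$ is homotopy equivalent to $\Gamma$ with discs attached along the
short walks and the long walk.

Contract the spanning tree formed by $(1,0)$ and $(1,1)$. The walk
$[1,1,1]$ kills $(1,2)$. The walks $[x,x^{-1},1]$, $[x,1,x^{-1}]$ and
$[1,x,x^{-1}]$, for $x\in\Sigma$, identify the three generators
$(x,i)$ for each $x$. The remaining short walks then give $G$, and the
long walk adds the relator $a^nu$.
\end{proof}

\begin{thm}\label{family}
There are a rank $r$, independent of $n$, and a computable sequence of
vectors $\varphi_n$ such that $\varphi_n$ is the flag $f$-vector of a
good poset of rank $r$ if and only if $Q_n$ is good.
\end{thm}

\begin{proof}
We call the elements of the three levels of $Q_n$ {\em points},
{\em lines} and {\em cells}. Add the following cells, for $i\in\Z/3$:
\begin{itemize}
\item $g_i$, covering $s_i$ and $E_i$;
\item $\bar g_i$, covering $s_{i+1}$ and $E_i$;
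\item $h_i$, covering $s_i$, $s_{i+1}$ and $E_i$;
\item $\sigma$, covering $s_0,s_1,s_2$ and the edges of the cycle
$[1,1,1]$;
\item $\omega$, covering all lines.
\end{itemize}
Next add a least element $o$, and a top level with five elements. Of
these, $\tau$ covers the cells of $Q_n$, each $\tau_i$ covers
$g_i,\bar g_i,h_i$, and $\tau_*$ covers all cells. This gives a graded
poset $R_n$ of rank $5$ in which $(o,\tau)=Q_n$.

Let $X_n$ consist of all elements of $R_n$ except the vertices and the
nonspecial edges of the long cycle. Its size does not depend on $n$.
Put $\varphi_n=f(P(R_n,X_n))$.

Suppose that $Q_n$ is good. For every cell $b$ the interval $(o,b)$ is
a connected graph, hence good. The intervals $(o,\tau_i)$ and
$(o,\tau_*)$ have the hubs $h_i$ and $\omega$ on their top levels, so
they are good by Lemma~\ref{hub}. The same lemma, with $H=\{1,5\}$ and
the hubs $o$ and $\tau_*$, shows that $R_n$ is good. By
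Theorem~\ref{mark}(1), $\varphi_n$ belongs to a good poset.

Conversely, let $P'$ be good with $f(P')=\varphi_n$, and let
$x\mapsto x'$ be as in Theorem~\ref{mark}(2). We work inside
$(o',\tau_*')$. This interval has $3N$ points and $3N+3$ lines, and
all its cells are marked. Below any marked element, the numbers of
points, lines and point-line incidences are the same as in $R_n$. We
show that $(o',\tau')\cong Q_n$. By Proposition~\ref{known} this
completes the proof.

\smallskip
{\bf Step 1.} {\em The points.} Let $V_i'$ be the set of $N$ points
below $s_i'$. The cell $\sigma'$ has six lines below it, all marked.
Each of the three lines other than the $s_i'$ has two points, which
are marked and lie in $V_0'\cup V_1'\cup V_2'$. So this union contains
all $3N$ points below $\sigma'$. Hence the $V_i'$ partition the
points.

\smallskip
{\bf Step 2.} {\em The lines.} There are $2N$ points below $\tau_i'$,
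so they are those of $V_i'\cup V_{i+1}'$. The lines below $\tau_i'$
are $s_i'$, $s_{i+1}'$ and a set $E_i'$ of $N$ further lines. Of the
$4N$ incidences below $\tau_i'$, exactly $2N$ involve $E_i'$.

The cell $g_i'$ lies below $\tau_i'$, has $N+1$ lines, and is not
above $s_{i+1}'$. So its lines are $s_i'$ and those of $E_i'$. As it
has $2N$ points, every point of $V_{i+1}'$ lies below a line of
$E_i'$. Using $\bar g_i'$ we get the same for $V_i'$. The count of
incidences shows that each of these $2N$ points lies below exactly one
line of $E_i'$.

The graph $(o',g_i')$ is connected, because $P'$ is good. A line of
$E_i'$ with no point in $V_i'$ would form, with its points, a
component not containing $s_i'$. So every line of $E_i'$ has a point
in $V_i'$, and similarly a point in $V_{i+1}'$. Therefore $E_i'$ is a
perfect matching between $V_i'$ and $V_{i+1}'$.

The three matchings are disjoint, so they account for all lines other
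than the $s_i'$. They form a disjoint union $Y'$ of directed cycles.

\smallskip
{\bf Step 3.} {\em The cells.} All elements of the short cycles are
marked. Hence these cycles, and the cells $d_w$ above them, reappear
unchanged. For the long cycle $w$, the cell $d_w'$ has $3n+3$ lines.
None of them is an $s_i'$ or an edge of a short cycle, so they are all
the remaining edges of $Y'$. Since $(o',d_w')$ is connected, they form
a single cycle. The image of the special edge lies on it, and belongs
to $E_0'$. Thus $x\mapsto x'$ extends to an isomorphism $Y\to Y'$
taking $V_i$ to $V_i'$.

Finally let $\gamma=(x,i)$. The $2N$ points below $c_\gamma'$ are
those of $V_i'\cup V_{i+1}'$, so the edges of $Y'$ below $c_\gamma'$
belong to $E_i'$. The marked ones are the same as in $R_n$. In $R_n$
the cell $c_\gamma$ covers either all unmarked edges of $E_i$ or none.
By counting lines, $c_\gamma'$ does the same in $E_i'$. Hence
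$(o',\tau')\cong Q_n$.
\end{proof}

Adjoining a greatest element to a poset does not affect goodness, and
the presence of such an element is visible in the flag $f$-vector.
So Theorem~\ref{family} holds for every larger rank as well.

\begin{cor}\label{char}
Let $r\ge167$. For every $n\ge1$ there is a vector that is the flag
$f$-vector of a CM poset of rank $r$ over a field $\kk$ if and only if
$n\ne0$ in $\kk$. In particular, fields of different characteristics
give different sets of flag $f$-vectors in rank $r$.
\end{cor}

\begin{proof}
Take $G$ infinite cyclic with generator $a$, and $u=1$, so that
$G_n=\Z/n$. Then $|\Sigma|=3$ and there are seven short walks. The
five levels of $R_n$ contain $1$, $21$, $25$, $28$ and $5$ marked
elements. So $|X_n|=80$ and the rank is $5+160+2$. Apply
Theorem~\ref{family} and Lemma~\ref{Qn}.
\end{proof}

No other dependence on the field is possible. By universal
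coefficients, a poset that is CM over some field is CM in
characteristic $0$ and in all but finitely many positive
characteristics.

For our main result we need a suitable group. It is constructed in
Appendix I.

\begin{lem}\label{group}
There are a finitely presented group $G$ and elements $a,u\in G$ such
that the set $\{n\ge1\mid G_n\text{ is trivial}\}$ is not recursive.
\end{lem}

\begin{thm}\label{undec}
There is an $r_0$ such that, for each fixed $r\ge r_0$, no algorithm
decides whether a given integer vector is the flag $f$-vector of an
HCM poset of rank $r$.
\end{thm}

\begin{proof}
Take $G,a,u$ from Lemma~\ref{group}. By Theorem~\ref{family} and
Lemma~\ref{Qn}, the vector $\varphi_n$ belongs to an HCM poset exactly
when $G_n$ is trivial.
\end{proof}

\section{Posets of rank five}\label{five}

For shellable posets, and for CM posets over a given field, membership
can be decided by listing all posets with the given level sizes. We
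now show that it cannot be decided in polynomial time unless
$\mathrm P=\mathrm{NP}$. Integers are written in binary. The proof
leads to a bilinear equation, as does the characterization in
\cite{mn}, and the relevance of \cite{ma} to such equations was
pointed out in \cite{ne}. We use the following lemma, which is proved
in Appendix II.

\begin{lem}\label{strip}
Given positive integers $A$, $B$ and $\alpha\le\beta$, it is NP-hard
to decide whether there are integers $s,t$ with
\begin{equation}\label{st}
0\le s\le A,\qquad 0\le t\le B,\qquad \alpha\le st\le\beta.
\end{equation}
\end{lem}

\begin{thm}\label{np}
Fix $r\ge5$, and let $\mathcal C$ be any class of graded posets of
rank $r$ that contains the shellable ones. It is NP-hard to decide
whether a vector is the flag $f$-vector of a member of $\mathcal C$.
\end{thm}

\begin{proof}
By adjoining greatest elements we may assume that $r=5$. For $i\le j$
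put $z_{ij}=\one^TZ_i\cdots Z_{j-1}\one$. Expanding as in
Lemma~\ref{poly} gives universal formulas that express
$f_{\{i,\dots,j\}}$ as $\pm z_{ij}$ plus a polynomial in the $z$'s of
shorter intervals. So these two families of numbers determine each
other.

Given $A,B,\alpha,\beta$, put $\delta=2(\beta-\alpha)$ and prescribe
\begin{gather*}
z_{11}=z_{55}=2,\quad z_{33}=4,\quad z_{12}=z_{45}=1,\quad
z_{13}=z_{35}=z_{15}=2,\\
z_{22}=z_{23}=2A+3,\quad z_{44}=z_{34}=2B+2+\delta,\\
z_{25}=2A+2,\quad z_{14}=2B+2,\quad z_{24}=2(A+1)(B+1)+2\beta.
\end{gather*}
For an interval $S$ define $\varphi_S$ by the universal formulas. For
general $S$ let $\varphi_S$ be the product of these values over the
maximal intervals in $S$. Say that an element {\em misses} an element
of an adjacent level if the two are incomparable.

Suppose that some graded poset has flag $f$-vector $\varphi$. Then its
numbers $z_{ij}$ are the prescribed ones. There is a single
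incomparable pair between levels $1$ and $2$. Its upper element misses
exactly two elements $m_1,m_2$ of level $3$, as $z_{13}=2$. The dual
statement holds at the top, and $z_{15}=2$ shows that the same two
elements are missed. Let $m_3,m_4$ be the rest of level $3$. Let $x_k$
and $y_k$ count the elements of levels $2$ and $4$ that miss $m_k$.
Then $x_1,x_2,y_1,y_2\ge1$, and the values of
$z_{25},z_{14},z_{23},z_{34}$ give
$$x_1+x_2=2A+2,\quad y_1+y_2=2B+2,\quad x_3+x_4=1,\quad
y_3+y_4=\delta.$$
Write $x_1=A+1+s$ and $y_1=B+1+t$, so that $|s|\le A$ and $|t|\le B$.
Since $z_{24}=\sum x_ky_k$, we get $2st+\rho=2\beta$, where
$\rho=x_3y_3+x_4y_4$ lies between $0$ and $\delta$. Hence
$\alpha\le st\le\beta$, and $|s|,|t|$ solve (\ref{st}).

Conversely, let $s,t$ solve (\ref{st}) and put $\rho=2(\beta-st)$.
Take $m_1,\dots,m_4$ as level $3$. Level $2$ has one element missing
none of them, one element $p$ missing $m_1$ and $m_2$, and
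respectively $A+s$, $A-s$, $1$, $0$ elements missing only $m_1$,
$m_2$, $m_3$, $m_4$. Level $4$ is built in the same way, with an
element $q$ in place of $p$ and with the numbers $B+t$, $B-t$, $\rho$,
$\delta-\rho$. Level $1$ has two elements, one of which misses $p$.
Level $5$ has two elements, one of which misses $q$. All other pairs
on adjacent levels are comparable.

This poset has the prescribed $z_{ij}$, and it has hubs on the levels
$1,2,4,5$. An element of level $2$ and an element of level $4$
together miss at most three of the $m_k$. So all pairs on nonadjacent
levels are comparable, and the flag $f$-vector is $\varphi$. For the
same reason, with $H=\{1,2,4,5\}$ every $P(F)$ in Lemma~\ref{hub} is a
nonempty antichain. Hence the poset is shellable.
\end{proof}

\section*{Appendix I: A Family of Groups}

Two classical theorems are needed. Higman's theorem \cite{hi} says
that every finitely generated, recursively presented group embeds in a
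finitely presented group. The Adian-Rabin construction
\cite[Section 3]{mi} assigns to a finite alphabet $\mathcal A$ and a
group word $w$ over it a finite alphabet
$\mathcal A'\supseteq\mathcal A$ and a finite set $\mathcal R_w$ of
words, with the following property. For every finite set $\mathcal R$
of words over $\mathcal A$, the group
$\langle\mathcal A'\mid\mathcal R\cup\mathcal R_w\rangle$ is trivial
if and only if $w=1$ in $\langle\mathcal A\mid\mathcal R\rangle$.

\begin{proof}[Proof of Lemma~\ref{group}]
Let $I$ be a recursively enumerable, nonrecursive set of positive
integers, and put
$$K_0=\langle a,b,d\mid [a^{-i}ba^i,d]\ \ (i\in I)\rangle.$$
This is an HNN extension of the free group on $a,b$, in which the
elements $a^{-i}ba^i$, $i\ge1$, form a free basis of a subgroup. By
Britton's lemma, $a^{-n}ba^n$ commutes with $d$ if and only if
$n\in I$.

Embed $K_0$ in a finitely presented group
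$K=\langle\mathcal A_0\mid\mathcal R_0\rangle$ with
$a,b,d\in\mathcal A_0$. Let $u$ be a new letter, and put
$$\mathcal A=\mathcal A_0\cup\{u\},\qquad w=[ubu^{-1},d],\qquad
G=\langle\mathcal A'\mid\mathcal R_0\cup\mathcal R_w\rangle.$$
The group $\langle\mathcal A\mid\mathcal R_0\cup\{a^nu\}\rangle$ is
$K$, with $u=a^{-n}$. So $w=1$ in this group exactly when $n\in I$.
Hence $G_n$ is trivial exactly when $n\in I$.
\end{proof}

\section*{Appendix II: Products in a Short Interval}

Manders and Adleman \cite{ma} proved that it is NP-complete to decide,
given integers $0\le a<b$ and $c\ge1$, whether $x^2\equiv a\pmod b$
has a solution with $1\le x\le c$.

\begin{proof}[Proof of Lemma~\ref{strip}]
Given $a,b,c$, put $\lambda=c^3+2$ and
$$A=\lambda b+c,\quad B=\lambda^2b-\lambda+c^2,\quad
\alpha=\lambda^3b^2-\lambda a,\quad \beta=\alpha+c^3.$$
The substitution $s=\lambda b+x$, $t=\lambda^2b-\lambda x+k$ is a
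bijection between integer pairs $(s,t)$ and $(x,k)$, and
\begin{equation}\label{id}
st-\alpha=\lambda(bk-x^2+a)+kx=ks-\lambda(x^2-a).
\end{equation}

Suppose that $x^2-a=bk$ with $1\le x\le c$. Then $0\le k\le c^2$, and
(\ref{id}) shows that $s,t$ satisfy (\ref{st}).

Conversely, let $s,t$ satisfy (\ref{st}). If $s\le\lambda b$, then
$$st\le\lambda bB=\lambda^3b^2-\lambda b(\lambda-c^2)<\alpha,$$
which is excluded. So $1\le x\le c$. By (\ref{id}),
$$-s<\lambda(x^2-a)\le ks\le\lambda c^2+c^3<s(c^2+1),$$
so $0\le k\le c^2$. Now $kx$ and $st-\alpha$ both lie between $0$ and
$c^3<\lambda$, and by (\ref{id}) they are congruent modulo $\lambda$.
Hence they are equal, and $x^2-a=bk$.
\end{proof}

\end{document}
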